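\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\textup{d}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
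\title[A short proof of the energy identity]{A short proof of the energy identity for Ginzburg-Landau approximation of harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical points of the Chen-Struwe penalized energy with bounded energy subconverge weakly to a harmonic map, and the lost energy is a rectifiable measure of codimension two. X.~Li, following Naber-Valtorta, proved that the density of this measure is almost everywhere a finite sum of energies of harmonic spheres. We give a short proof, for arbitrary domain and target. The energy between the bubbles is counted in two ways from one well chosen point. Slicing by tilted $2$-planes counts it once and the monotonicity formula counts it twice, so it must vanish.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
Let $M^m$, $m\ge2$, and $N\subset\R^J$ be closed Riemannian manifolds, the latter isometrically embedded. Fix a small $\gamma>0$ and a smooth function $F$ on $\R^J$, positive away from $N$, such that $F=\dist(\cdot,N)^2$ where $\dist(\cdot,N)<\gamma$ and $F=4\gamma^2$ where $\dist(\cdot,N)\ge2\gamma$. Chen-Struwe \cite{CS} approximated the Dirichlet energy of maps into $N$ by
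$$E_\epsilon(u)=\int_Me_\epsilon(u),\qquad e_\epsilon(u)=\frac{|\nabla u|^2}{2}+\frac{F(u)}{\epsilon^2},\qquad u\in W^{1,2}(M,\R^J).$$
The critical points of $E_\epsilon$ are the smooth solutions of
\begin{equation}
\Delta_gu=\frac{f(u)}{\epsilon^2},\qquad f=\nabla F.\tag{$*$}\label{eq}
\end{equation}
A sequence of solutions $u_{\epsilon_i}$ with bounded energy and $\epsilon_i\to0$ has a subsequence which converges weakly in $W^{1,2}$ to a weakly harmonic map $u:M\to N$, with
$$e_{\epsilon_i}(u_{\epsilon_i})\dif\vol\rightharpoonup\tfrac12|\nabla u|^2\dif\vol+\nu.$$
Lin-Wang \cite{LW1,LW2} showed that the \emph{defect measure} $\nu=\theta_\nu\Hau^{m-2}\llcorner\Sigma$ is rectifiable. They identified $\theta_\nu$ with a sum of energies of \emph{harmonic spheres}, that is, harmonic maps $\Sp^2\to N$, when $m=2$ or $N$ is a round sphere. The general case is the main theorem of X.~Li \cite{Li}, and our purpose is to give a short proof of it.

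\begin{thm}[{\cite[Theorem 1.1]{Li}}]\label{main}
Let $u_{\epsilon_i}:M\to\R^J$ solve \eqref{eq}, with $\epsilon_i\to0$ and $E_{\epsilon_i}(u_{\epsilon_i})\le\Lambda$, and have weak limit $u$ and defect measure $\nu$. Then for $\Hau^{m-2}$-a.e.\ $x\in\spt\nu$ there are finitely many harmonic spheres $b_1,\dots,b_q$ with
$$\theta_\nu(x)=\sum_{j=1}^q\frac12\int_{\Sp^2}|\nabla b_j|^2.$$
\end{thm}
Each $b_j$ is obtained by blowing up a subsequence of $u_{\epsilon_i}$ at points converging to $x$. The proof is local, so it also applies in the interior of any Riemannian manifold. We do not assume that the metric is flat.

\vspace{1em}

For maps from surfaces, bubbling was discovered by Sacks-Uhlenbeck \cite{SU}, and energy identities were proved by Jost \cite{Jost}, Parker \cite{Parker} and Ding-Tian \cite{DT}. In higher dimensions, Lin \cite{Lin} proved that the defect measure of a sequence of stationary harmonic maps is rectifiable. Lin-Rivi\`ere \cite{LR} deduced the energy identity from a uniform $W^{2,1}$ bound, which they verified for round spheres.

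General targets were first treated by Naber-Valtorta \cite{NV}. They decompose the domain into bubble regions and annular regions around $(m-2)$-submanifolds. To control the radial energy in an annular region they construct, at every scale, best planes and a best approximating submanifold, whose Euler-Lagrange equations cancel the leading errors. The proof in \cite{Li} carries this scheme over to \eqref{eq}. Recently Dai-Wang-Wang \cite{DWW} and Li \cite{Li2} proved the $W^{2,1}$ bound for stationary harmonic maps into general targets. This gives another route to the identity for such maps, through finer estimates on the same kind of annular regions.

The proof below needs no covering by such regions, no approximating submanifolds, no heat mollified energies and no quantitative cone splitting. It does not use the two-dimensional energy identity either. Apart from textbook analysis, its inputs are the rectifiability of $\nu$, small energy regularity, and the removable singularity and gap theorems of \cite{SU}. It is a compactness argument, and we do not address the quantitative decomposition theorems of \cite{NV,Li} or the $W^{2,1}$ bound.

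\subsection{Sketch of the proof}
Put $k=m-2$ and write $x=(y,z)\in\R^k\times\R^2$. Let $(s,\alpha)$ be polar coordinates for $z$, let $L=\{z=0\}$, and let $\omega_k$ be the volume of the unit ball in $\R^k$. After a blow-up, the energy densities $e_i$ converge to $\theta\Hau^k\llcorner L$. We move the origin to a point chosen at random according to the energy, and measure the energy with the weight
\begin{equation}\label{P}
P(x)=\frac{s^2}{\omega_k|x|^m}.
\end{equation}
Seen from the origin, bubbling takes place at boundedly many scales. Let $E_\cB$ be the weighted energy at those scales, and $E_\cA$ the weighted energy in the annuli between them. In both we leave out a thin cone around $L$.

The measure $P\dif x$ is an average of the measures $\textup{d}z$ on the tilted planes $\{y=Az\}$. By Allard's constancy lemma, most of these planes carry energy close to $\theta$. Hence, up to small errors,
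$$\theta\le E_\cB+E_\cA.$$

The same weight appears in the monotonicity formula. If derivatives along $L$ are neglected, its integrand $\omega_k^{-1}|x|^{-m}|x\cdot\nabla u_i|^2$ equals $P|\p_su_i|^2$. In the annuli the tangential and angular energies are small, so there $|\p_su_i|^2$ can be replaced by $2e_i$. The density ratio grows from $0$ to $\theta$, and the bubble scales account for at least $E_\cB$ of this growth. Hence, up to small errors,
$$\theta\ge E_\cB+2E_\cA.$$
So $E_\cA=0$, and an induction on $\theta$ finishes the proof. Any constant larger than $1$ would do in place of $2$. For this reason the mixed tangential-radial term, which is the main obstacle in \cite{NV,Li}, can be handled by Young's inequality.

Several ingredients are borrowed. The splitting into tangential, angular and radial energy is that of \cite{NV,Li}, and our angular estimate is an integrated form of the convexity argument in \cite{Parker,NV}. Slicing orthogonally to $L$ and choosing centers with a maximal function go back to \cite{Lin,LR,LW1,LW2}. The constancy lemma is from \cite{Allard}. The relation between kernels supported in cones and averages of projections is familiar in geometric measure theory; see Martikainen-Orponen \cite{MO} and Chang-Tolsa \cite{CT}. What appears to be new is the comparison of the two counts.

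\subsection{Outline of the paper}
Section \ref{s:pre} collects standard facts about \eqref{eq}. In Section \ref{s:center} we choose the origin. In Section \ref{s:regions} we define the annular and bubble regions around it, and deduce Theorem \ref{main} from the smallness of the annular energy. That smallness is proved in Section \ref{s:small}.

\section{Preliminaries}\label{s:pre}
Constants $C,c>0$ depend only on $m$, $N$ and $F$. Unless a metric is indicated, derivatives, integrals and balls $B_r(x)$ are Euclidean. When $m=2$, the space $\R^k$ is a point of unit measure and $\omega_0=1$.

\subsection{Harmonic maps}
\begin{thm}[\cite{SU}]\label{SU}
A smooth harmonic map $b$ from the complement of a finite subset of $\R^2$ into $N$, with $E(b)=\frac12\int|\nabla b|^2<\infty$, extends through stereographic projection to a harmonic sphere of the same energy. The energies of nonconstant harmonic spheres have a positive lower bound depending only on $N$.
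\end{thm}

\subsection{Ginzburg-Landau approximation}
\begin{thm}[\cite{LW1,LW2}]\label{rect}
In the setting of Theorem \ref{main}, $\nu=\theta_\nu\Hau^k\llcorner\Sigma$ for a closed $k$-rectifiable set $\Sigma$ with $\Hau^k(\Sigma)<\infty$.
\end{thm}

We work with a class of sequences that is preserved by blowing up.
\begin{defn}
Let $g_i$ be metrics on balls exhausting $\R^m$ which converge to the Euclidean metric in $C^\infty_{loc}$. Let $u_i$ solve \eqref{eq} with metric $g_i$ and parameter $\epsilon_i>0$, and let $e_i$ be its energy density. The sequence is \emph{admissible} if the measures $\mu_i=e_i\dif x$ converge weakly to a Radon measure $\mu$. We do not require $\epsilon_i\to0$.

A \emph{rescaling} is a subsequence of $u_i(w_i+\lambda_ix)$, where $w_i\in\R^m$ and $\lambda_i>0$ are bounded. It solves \eqref{eq} with metric $g_i(w_i+\lambda_ix)$ and parameter $\epsilon_i/\lambda_i$.
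\end{defn}

Fix an admissible sequence. In this section and the next, $o(1)$ tends to zero as $i\to\infty$, uniformly for points and radii in bounded sets. By \eqref{eq}, the tensor $T_i=e_ig_i-\textup{d}u_i\otimes\textup{d}u_i$ is divergence free with respect to $g_i$. For a constant vector $\xi$ this reads
\begin{equation}\label{stress}
\p_\xi e_i=\dv\big(g_i^{-1}\langle\nabla u_i,\p_\xi u_i\rangle\big)+o(1)e_i.
\end{equation}
Let $d$ be the $g_i$-distance from $x$, let $D_r(x)=\{d<r\}$, and set
$$\Theta_i(x,r)=\frac1{\omega_kr^k}\int_{D_r(x)}e_i\dif\vol_{g_i}.$$
We have $\operatorname{tr}_{g_i}T_i\ge ke_i$, and the $g_i$-Hessian of $d^2/2$ is $g_i+o(1)d^2$. Pairing $T_i$ with the gradient of $d^2/2$ and applying the divergence theorem gives
$$r\int_{\p D_r(x)}\big(e_i-|\p_du_i|^2\big)\ge\big(k-o(1)r^2\big)\int_{D_r(x)}e_i,$$
with integrals taken in the metric $g_i$. This integrates to the \emph{monotonicity formula}: for $0<r_1<r_2$,
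\begin{equation}\label{mono}
(1+o(1))\Theta_i(x,r_2)\ge\Theta_i(x,r_1)+\frac1{\omega_k}\int_{D_{r_2}(x)\setminus D_{r_1}(x)}d^{-k}|\p_du_i|^2\dif\vol_{g_i}.
\end{equation}
In particular, every rescaling has an admissible subsequence.

The Hessian of $F$ is Lipschitz and is nonnegative on $N$, and $F\ge c$ outside the $\gamma$-neighborhood of $N$. So with $V_i=\sqrt{F(u_i)}/\epsilon_i^2$ we have
\begin{equation}\label{V}
|\Delta_{g_i}u_i|\le CV_i,\qquad\epsilon_i^{-2}\nabla^2F(u_i)\ge-CV_i,\qquad|f|^2=4F\ \text{ on }\{F<c\}.
\end{equation}
Both $e_i$ and $V_i$ are multiplied by $\lambda_i^2$ under rescaling.

\begin{thm}[{Small energy regularity \cite{CS}; see also \cite{KS}}]\label{ereg}
There is $\varepsilon_0=\varepsilon_0(m,N,F)>0$ such that, for $x,r$ in a bounded set and $i$ large, $\Theta_i(x,r)\le\varepsilon_0$ implies
$$r^2\sup_{B_{r/2}(x)}e_i\le C\Theta_i(x,r).$$
\end{thm}
No smallness of $\epsilon_i$ is needed here. The standard proof uses only \eqref{mono} and the Bochner inequality $\Delta_{g_i}e_i\ge-Ce_i(1+e_i)$. The latter follows from \eqref{V} where $F(u_i)<c$, and from $\epsilon_i^{-2}\le Ce_i$ elsewhere. We decrease $\varepsilon_0$ so that every nonconstant harmonic sphere has energy at least $\varepsilon_0$.

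\begin{cor}[cf.\ \cite{LW2}]\label{Vreg}
Under the same assumptions, $r^4\sup_{B_{r/4}(x)}V_i^2\le C\Theta_i(x,r)$.
\end{cor}
\begin{proof}
Rescale to $r=1$, drop the index $i$, and let $a=\sup_{B_{1/2}(x)}e\le C$. It suffices to show $V^2\le Ca$ on $B_{1/4}(x)$. On $B_{1/2}(x)$ we have $V^2\le a/\epsilon^2$, so we may assume that $\epsilon$ is small. Then $F(u)<c$ there, and \eqref{V} gives
$$\epsilon^2\Delta_gV^2=\epsilon^{-4}|f(u)|^2+\epsilon^{-2}\operatorname{tr}_g\nabla^2F(\textup{d}u,\textup{d}u)\ge4V^2-CaV\ge2V^2-Ca.$$
Let $x_0\in B_{1/4}(x)$ with $V(x_0)>0$. The function $V^2-16a\epsilon^{-2}|\cdot-x_0|^2$ is nonpositive on $\p B_{1/4}(x_0)$, so its maximum over this ball is attained at an interior point $x_1$. There $\epsilon^2\Delta_gV^2\le Ca$, and hence $V(x_0)^2\le V(x_1)^2\le Ca$.
\end{proof}

\subsection{Symmetries of maps}
\begin{defn}
The \emph{tangential energy} of $u_i$ is $t_i=|\nabla_yu_i|^2+2F(u_i)/\epsilon_i^2$. An admissible sequence is \emph{symmetric} if $t_i\to0$ in $L^1_{loc}$. It is \emph{flat of density $\theta$} if $\mu=\theta\Hau^k\llcorner L$.
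\end{defn}
Note that
\begin{equation}\label{split}
(2+o(1))e_i=t_i+|\nabla_zu_i|^2=t_i+|\p_su_i|^2+s^{-2}|\p_\alpha u_i|^2.
\end{equation}
A flat sequence is symmetric. Indeed, let $\chi\ge0$ be a cutoff function, multiply \eqref{stress} for $\xi=\p_{z_j}$ by $\chi z_j$, sum over $j=1,2$ and integrate by parts. By \eqref{split},
$$\int\chi t_i\le C\int|z||\nabla\chi|e_i+o(1),$$
and the right side tends to zero because $z=0$ on $\spt\mu$.

For a symmetric sequence, \eqref{stress} and the Cauchy-Schwarz inequality give
\begin{equation}\label{dy}
\nabla_ye_i=\dv X_i+Y_i,\qquad X_i,Y_i\to0\text{ in }L^1_{loc}.
\end{equation}

\begin{lem}[cf.\ \cite{Lin,LW1}]\label{limit}
Let $u_i$ be symmetric, with $\sup_rr^{-k}\mu(B_r)<\infty$. Then $\mu=\textup{d}y\otimes\bar\mu$, where
$$\bar\mu=\tfrac12|\nabla b|^2\dif z+\sum_j\theta_j\delta_{z^j}.$$
Here $b$ is a possibly constant harmonic sphere, the sum is finite, the points $z^j$ are distinct, and $\theta_j\ge\varepsilon_0$. Each $\theta_j$ is the density of a flat rescaling of $u_i$. Moreover, $e_i+V_i\to0$ locally uniformly outside $\spt\mu$.
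\end{lem}
\begin{proof}
By \eqref{dy}, $\mu=\textup{d}y\otimes\bar\mu$, and the growth bound makes $\bar\mu$ finite. Let $z^j$ be its atoms of mass $\theta_j\ge\varepsilon_0$, and let $\Omega$ be the complement of the planes $\R^k\times\{z^j\}$. We have $\limsup_i\Theta_i((y,z),r)\le\bar\mu(\overline{B_r(z)})$. So Theorem \ref{ereg} and Corollary \ref{Vreg} show that $e_i$ and $V_i$ are locally uniformly bounded in $\Omega$. They also give the last assertion. After passing to a subsequence there are two cases.

Suppose $\epsilon_i\to0$. Then $F(u_i)/\epsilon_i^2=\epsilon_i^2V_i^2\to0$ locally uniformly in $\Omega$. By \eqref{V} and elliptic estimates, a subsequence converges in $C^1_{loc}(\Omega)$ and weakly in $W^{2,2}_{loc}(\Omega)$ to a map $b$ into $N$, which is independent of $y$. The vector $\Delta_{g_i}u_i$ is normal to $N$ at the point nearest to $u_i$. Hence $\Delta b\perp T_bN$, so $b$ is harmonic, and it is smooth because it is $C^1$. On $\Omega$ we have $\mu=\frac12|\nabla b|^2\dif x$, and Theorem \ref{SU} gives the formula for $\bar\mu$.

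Suppose $\inf_i\epsilon_i>0$. Then $V_i$ is uniformly bounded everywhere, and $V_i^2\le t_i/\epsilon_i^2\to0$ in $L^1_{loc}$. After subtracting constants, a subsequence converges in $C^1_{loc}(\R^m)$ to a harmonic function of $z$ with finite energy on $\R^2$. This function is constant, so $\mu=0$.

Finally, the blow-ups of $\mu$ at $(0,z^j)$ converge to $\theta_j\Hau^k\llcorner L$. A diagonal argument gives a flat rescaling of density $\theta_j$.
\end{proof}

\section{Selection of a good center}\label{s:center}
Besides the weight $P$ of \eqref{P}, we use two larger weights and, for $0<\tau<1$, the complement of a thin cone around $L$:
$$Q=\frac{s}{|x|^{k+1}},\qquad K=\frac{s^{1/2}}{|x|^{k+1/2}},\qquad\Gamma_\tau=\{s\ge\tau|x|\}.$$
Thus $\omega_kP\le Q\le K\le|x|^{-k}$ everywhere, and $|x|^{-k}\le\tau^{-1/2}K$ on $\Gamma_\tau$. We also need the first scale at which a definite amount of energy is seen from $x$,
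$$\fr_i(x)=\inf\Big(\{1\}\cup\big\{r>0:\mu_i(B_r(x))>4^{-m}\varepsilon_0\omega_kr^k\big\}\Big).$$
This function is upper semicontinuous, and it is positive because $u_i$ is smooth.

\begin{thm}\label{center}
Let $u_i$ be flat of density $\theta>0$. There are points $w_i\in B_1$ such that, after $w_i$ is translated to the origin, the sequence is still flat of density $\theta$ and has the following properties for every $\tau\in(0,1)$.
\begin{enumerate}
\item[(c1)] $\displaystyle\sup_{0<r\le1}r^{-k}\int_{B_r}t_i\to0$.
\item[(c2)] The sets $\cW_i=\{x\in B_1:s/2\le\fr_i(x)\le3|x|\}$ satisfy
$$\int_{\cW_i}Ke_i\le C\theta\ \text{ for large }i,\qquad\int_{\cW_i}Kt_i\to0.$$
\item[(c3)] $\displaystyle\liminf_{i\to\infty}\int_{\Gamma_\tau\cap B_4}Pe_i\ge(1-C\tau^2)\theta$.
\item[(c4)] $\displaystyle\liminf_{i\to\infty}\int_{\Gamma_\tau\cap B_4\cap\{e_i\le e_i(0)\}}Pe_i\ge\big(\tfrac12-C\tau^2\big)2^{-m}\theta$.
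\end{enumerate}
\end{thm}
Property (c3) is the first of the two counts. Property (c4) is used only to ensure that the density decreases in the final induction.

\subsection{Tilted slices}
On the space of $k\times2$ matrices $A$, with the Euclidean norm, let $\fm$ be the probability measure proportional to $(1+|A|^2)^{-k-1}\dif A$.

\begin{lem}\label{planes}
We have $\int_{\R^k}P(y,z)\dif y=1$ for $z\ne0$, and for every Borel function $\varphi\ge0$,
\begin{equation}\label{avg}
\int_{\R^m}P\varphi=\int\Big(\int_{\R^2}\varphi(Az,z)\dif z\Big)\dif\fm(A).
\end{equation}
The plane $\{y=Az\}$ lies in $\Gamma_\tau$ for all $A$ outside a set of $\fm$-measure at most $C\tau^2$.
\end{lem}
\begin{proof}
For $k=0$ there is nothing to prove. Otherwise, with $\rho=|y|/|z|$,
$$\int P(y,z)\dif y=\int_0^\infty\frac{k\rho^{k-1}\dif\rho}{(1+\rho^2)^{k/2+1}}=\Big[\frac{\rho^k}{(1+\rho^2)^{k/2}}\Big]_0^\infty=1.$$
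For \eqref{avg}, it suffices to show that the image of $\fm$ under $A\mapsto Az$ is $P(y,z)\dif y$. By scaling and rotation we may take $z=(1,0)$, so that $Az$ is the first column of $A$. Its density is proportional to
$$\int_{\R^k}(1+|y|^2+|y'|^2)^{-k-1}\dif y'=C(1+|y|^2)^{-k/2-1},$$
and hence to $P(y,z)$. Both have integral $1$, so they agree. Finally, the plane lies in $\Gamma_\tau$ when $1+|A|^2\le\tau^{-2}$, and polar coordinates in $\R^{2k}$ give $\fm\{1+|A|^2>\tau^{-2}\}\le C\tau^2$.
\end{proof}

Let $u_i$ be flat of density $\theta$. Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. The image of $\chi\mu_i$ under the projection $\pi_A(y,z)=y-Az$ has density
$$h_{i,A}(y)=\int_{\R^2}(\chi e_i)(y+Az,z)\dif z.$$
The next statement is a case of Allard's strong constancy lemma. We include the proof.

\begin{lem}[cf.\ \cite{Allard}]\label{constancy}
For every $A$, $h_{i,A}\to\theta\chi(\cdot,0)$ in $L^1(\R^k)$.
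\end{lem}
\begin{proof}
By flatness the convergence holds in the sense of measures, which settles the case $k=0$. For $k\ge1$, multiply \eqref{dy} by $\chi$ and integrate over the fibers of $\pi_A$. We get $\nabla h_{i,A}=\dv X_i'+Y_i'$, where all terms are smooth and supported in a fixed ball, $X_i'\to0$ in $L^1$, and $Y_i'$ is bounded in $L^1$. If $\Phi$ is the fundamental solution of the Laplacian on $\R^k$, then
$$h_{i,A}=\Phi*\dv\dv X_i'+\Phi*\dv Y_i'.$$
The first term tends to zero as a distribution. It also tends to zero in measure, by the weak $(1,1)$ Calder\'on-Zygmund inequality \cite[Chapter II]{Stein}. The second term is precompact in $L^1_{loc}$, since $\nabla\Phi\in L^1_{loc}$. It therefore converges in $L^1_{loc}$ to its distributional limit $\theta\chi(\cdot,0)$. Thus $h_{i,A}\to\theta\chi(\cdot,0)$ in measure. These functions are nonnegative and their integrals converge to the integral of the limit, so Scheff\'e's lemma gives convergence in $L^1$.
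\end{proof}

\subsection{Proof of Theorem \ref{center}}
We choose $w=(y_w,z_w)$ according to the probability measure $\sigma_i=\mu_i\llcorner B_1/\mu_i(B_1)$. By flatness, $\mu_i(B_1)\to\omega_k\theta$ and $z_w\to0$ in probability. In particular,
\begin{equation}\label{inside}
\sigma_i\{|\pi_Aw|\ge2\}\to0\quad\text{for every }A.
\end{equation}

\emph{Step 1: conditions on $y_w$.} For $y\in\R^k$ and $\varphi\ge0$, writing $x'=(y',z')$, set
$$M_i(y)=\sup_{r>0}r^{-k}\int_{B_3\cap\{|y'-y|<r\}}t_i\dif x',\qquad
H_i[\varphi](y)=\int_{B_3}\frac{\fr_i(x')^{1/2}\,\varphi(x')}{(\fr_i(x')+|y'-y|)^{k+1/2}}\dif x'.$$
The second is an integral of Marcinkiewicz type, cf.\ \cite[Chapter I]{Stein}. The integral of its kernel in $y$ is a finite constant, whatever the value of $\fr_i(x')$. Hence
$$\int_{\R^k}H_i[\varphi]=C\int_{B_3}\varphi.$$
This identity and the maximal inequality show that $M_i+H_i[t_i]\to0$ in Lebesgue measure, and that $\int H_i[e_i]\le C\theta$ for large $i$. By Lemma \ref{constancy} with $A=0$, we have $\sigma_i\{y_w\in Z\}\le C|Z|+o(1)$, uniformly over Borel sets $Z\subset\R^k$. Therefore, for a large constant $C_1=C_1(m)$,
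\begin{equation}\label{step1}
(M_i+H_i[t_i])(y_w)\to0\text{ in probability},\qquad\sigma_i\{H_i[e_i](y_w)>C_1\theta\}\le\tfrac14+o(1).
\end{equation}

\emph{Step 2: the energy of the slices through $w$.} Set
$$S_i(w,A)=\int_{\R^2}(\chi e_i)(w+(Az,z))\dif z=h_{i,A}(\pi_Aw),\qquad G_i(w)=\int(\theta-S_i(w,A))_+\dif\fm(A).$$
For fixed $A$, \eqref{inside} gives
$$\int_{B_1}(\theta-S_i(w,A))_+\dif\mu_i(w)\le\int_{|y|<2}(\theta-h_{i,A})_+h_{i,A}\dif y+o(1)\le\theta\int_{|y|<2}|\theta-h_{i,A}|\dif y+o(1).$$
The right side tends to zero by Lemma \ref{constancy}. By dominated convergence in $A$,
\begin{equation}\label{step2}
G_i(w)\to0\text{ in probability}.
\end{equation}

\emph{Step 3: the part of a slice where $e_i\le e_i(w)$.} Define $S_i^-(w,A)$ like $S_i(w,A)$, but integrate only over the points where $e_i\le e_i(w)$. Put $\eta=2^{-m}\theta$ and
$$G_i^-(w)=\int(\eta-S_i^-(w,A))_+\dif\fm(A).$$
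Give a fiber of $\pi_A$ the measure $\chi e_i\dif z$. The points $w$ of this fiber with $S_i^-(w,A)<\eta$ form an increasing union of sublevel sets of $e_i$, each of measure less than $\eta$. So they form a set of measure at most $\eta$. We integrate over the fibers above $\{|y|<2\}$ and use \eqref{inside}:
$$\int_{B_1}(\eta-S_i^-(w,A))_+\dif\mu_i(w)\le2^k\omega_k\eta^2+o(1)=\tfrac14\eta\,\omega_k\theta+o(1).$$
By dominated convergence, $\int G_i^-\dif\sigma_i\le\eta/4+o(1)$, and so
\begin{equation}\label{step3}
\sigma_i\{G_i^->\eta/2\}\le\tfrac12+o(1).
\end{equation}

\emph{Step 4: the choice.} Since $\frac14+\frac12<1$, \eqref{step1}--\eqref{step3} provide, for large $i$, points $w_i\in B_1$ with
$$|z_{w_i}|+M_i(y_{w_i})+H_i[t_i](y_{w_i})+G_i(w_i)\to0,\qquad H_i[e_i](y_{w_i})\le C_1\theta,\qquad G_i^-(w_i)\le\eta/2.$$
Translating $w_i$ to the origin preserves flatness because $z_{w_i}\to0$. The bound on $M_i$ gives (c1). In the new coordinates we have $s\le2\fr_i$ and $\fr_i+|y|\le4|x|$ on $\cW_i$, so
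$$K\le C\,\fr_i^{1/2}(\fr_i+|y|)^{-k-1/2}\quad\text{on }\cW_i.$$
The bounds on $H_i$ now give (c2). Finally, the translate of $\chi$ is supported in $B_4$. Applying \eqref{avg} and keeping only the planes contained in $\Gamma_\tau$, we get
$$\int_{\Gamma_\tau\cap B_4}Pe_i\ge(1-C\tau^2)\theta-G_i(w_i),\qquad
\int_{\Gamma_\tau\cap B_4\cap\{e_i\le e_i(0)\}}Pe_i\ge(1-C\tau^2)\eta-G_i^-(w_i).$$
These give (c3) and (c4).\qed

\section{Annular regions and bubble regions}\label{s:regions}
From now on $u_i$ is a flat sequence of density $\theta\ge\varepsilon_0$ satisfying (c1)--(c4), and $\Theta_i(r)=\Theta_i(0,r)$. Our regions depend on $i$, on $\tau$ and on a large number $R$. We let $i\to\infty$ first, then $R\to\infty$, and $\tau\to0$ last. Accordingly, $o(1)$ now denotes any quantity such that
$$\lim_{R\to\infty}\limsup_{i\to\infty}|o(1)|=0\quad\text{for each fixed }\tau.$$

\subsection{Bubble regions}
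Let $\lambda_i\to0$. By (c1) and \eqref{mono}, a subsequence of $u_i(\lambda_ix)$ is symmetric, and its limit measure satisfies $\mu(B_r)\le\theta\omega_kr^k$ for all $r$. Let $\bar\mu$ be given by Lemma \ref{limit}, and put
$$\beta=\bar\mu(\R^2\setminus\{0\}).$$
Either $\beta=0$ or $\beta\ge\varepsilon_0$. In the second case we call $\lambda_i$ a \emph{bubble scale} along this subsequence. The ratio $\mu(B_r)/(\omega_kr^k)$ tends to $\bar\mu(\R^2)$ as $r\to\infty$, and to $\bar\mu(\{0\})$ as $r\to0$. Hence
\begin{equation}\label{drop}
\Theta_i(R\lambda_i)-\Theta_i(\lambda_i/R)=\beta+o(1).
\end{equation}

There is at least one bubble scale. Indeed, $\Theta_i(r)\to0$ as $r\to0$ for fixed $i$, while $\Theta_i(r)\to\theta$ as $i\to\infty$ for fixed $r$. So we can choose $\lambda_i^1\to0$ with
\begin{equation}\label{first}
\Theta_i(\lambda_i^1)=\varepsilon_0/2.
\end{equation}
The corresponding measure $\bar\mu_1$ is nonzero and $\bar\mu_1(\{0\})\le\varepsilon_0/2$. Since atoms have mass at least $\varepsilon_0$, we get $\bar\mu_1(\{0\})=0$, and $\lambda_i^1$ is a bubble scale.

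Consider chains of bubble scales $\lambda_i^1,\dots,\lambda_i^p$ along a common subsequence which start with this one and satisfy $\lambda_i^l/\lambda_i^{l+1}\to0$. Denote the associated data by $\bar\mu_l$ and $\beta_l$. By \eqref{drop} and \eqref{mono},
\begin{equation}\label{upper}
p\,\varepsilon_0\le\sum_{l=1}^p\beta_l\le\theta.
\end{equation}
We fix a chain for which $p$ is largest among all subsequences, pass to its subsequence, and set $\lambda_i^{p+1}=1$. The \emph{bubble regions} are
$$\cB_l=\Gamma_\tau\cap\{\lambda_i^l/R\le|x|\le R\lambda_i^l\},\qquad1\le l\le p.$$
After rescaling by $\lambda_i^l$, the region $\cB_l$ is a fixed compact set disjoint from $L$. The weight $P$ is homogeneous of degree $-k$, so $\int Pe_i$ is scale invariant. By Lemma \ref{planes},
\begin{equation}\label{bubble}
\limsup_{i\to\infty}\int_{\cB_l}Pe_i\le\int_{z\ne0}\int_{\R^k}P(y,z)\dif y\dif\bar\mu_l(z)=\beta_l.
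\end{equation}

\subsection{Annular regions}
The union of the \emph{annular regions} is
$$\cA=\cA(i,R,\tau)=\Gamma_\tau\cap\bigcup_{l=1}^p\{R\lambda_i^l\le|x|\le\lambda_i^{l+1}/R\}.$$

\begin{lem}\label{pointwise}
$\sup_\cA|x|^2(e_i+V_i)=o(1)$.
\end{lem}
\begin{proof}
Otherwise, for some $\tau$ and $l$ and along a subsequence, there are $x_i\in\Gamma_\tau$ such that $\lambda_i^l/|x_i|\to0$ and $|x_i|/\lambda_i^{l+1}\to0$, while $|x_i|^2(e_i+V_i)(x_i)$ stays away from zero. Rescale by $|x_i|$ and pass to a limit. By the maximality of $p$ we have $\beta=0$, so the limit measure is supported in $L$. By Lemma \ref{limit}, the rescaled $e_i+V_i$ tends to zero uniformly on $\Gamma_\tau\cap\p B_1$. This is a contradiction.
\end{proof}

The part of $\Gamma_\tau\cap B_4$ not covered by these regions lies in $B_{\lambda_i^1/R}$ or in $\Gamma_\tau\cap\{1/R\le|x|\le4\}$. On the first set, $e_i\le C(\lambda_i^1)^{-2}$ by \eqref{first} and Theorem \ref{ereg}, so the integral of $Pe_i$ is at most $CR^{-2}$. On the second, the integral tends to zero by flatness. Hence
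\begin{equation}\label{rest}
\int_{(\Gamma_\tau\cap B_4)\setminus(\cA\cup\cB_1\cup\dots\cup\cB_p)}Pe_i=o(1).
\end{equation}
Together with (c3) and \eqref{bubble}, this gives the first count:
\begin{equation}\label{count1}
(1-C\tau^2)\theta\le\sum_{l=1}^p\beta_l+\int_\cA Pe_i+o(1).
\end{equation}
The following estimate is proved in Section \ref{s:small}.

\begin{thm}\label{annular}
$\displaystyle\int_\cA Pe_i\le C\theta\sqrt\tau+o(1)$.
\end{thm}

\subsection{The energy identity}
\begin{thm}\label{flat}
The density $\theta$ of any flat sequence is a finite sum of energies of harmonic spheres.
\end{thm}
\begin{proof}[Proof, assuming Theorem \ref{annular}]
We use induction on the integer part of $\theta/\varepsilon_0$. If $\theta<\varepsilon_0$, then $\theta=0$ by Lemma \ref{limit}. If $\theta\ge\varepsilon_0$, we translate the sequence as in Theorem \ref{center} and make the construction above. By \eqref{upper}, \eqref{count1} and Theorem \ref{annular}, we have $\theta=\sum_l\beta_l$. Writing each $\bar\mu_l$ as in Lemma \ref{limit}, this says
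\begin{equation}\label{sum}
\theta=\sum_{l=1}^p\Big(E(b_l)+\sum_{j:\,z^{l,j}\ne0}\theta_{l,j}\Big).
\end{equation}
Every nonzero term is at least $\varepsilon_0$, and every $\theta_{l,j}$ is the density of a flat sequence. If no $\theta_{l,j}$ in \eqref{sum} equals $\theta$, then each is at most $\theta-\varepsilon_0$, and the induction hypothesis finishes the proof.

In the remaining case $p=1$ and $\bar\mu_1=\theta\delta_{z}$ for some $z\ne0$. The origin is then outside the support of the limit measure at scale $\lambda_i^1$, so $(\lambda_i^1)^2e_i(0)\to0$ by Lemma \ref{limit}. Therefore
$$\int_{\cB_1\cap\{e_i\le e_i(0)\}}Pe_i\le C(R\lambda_i^1)^2e_i(0)=o(1).$$
By \eqref{rest} and Theorem \ref{annular}, the left side of (c4) is then at most $C\theta\sqrt\tau$. For small $\tau$ this contradicts (c4), so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rect}, at $\Hau^k$-a.e.\ $x\in\spt\nu$ the measure $\nu$ has an approximate tangent plane with multiplicity $\theta_\nu(x)$; see \cite[\S11]{Simon}. Since $|\nabla u|^2\in L^1$, we also have $r^{-k}\int_{B_r(x)}|\nabla u|^2\to0$ as $r\to0$ at $\Hau^k$-a.e.\ $x$; see \cite[\S2.4.3]{EG}. Fix a point with both properties, and identify $T_xM$ isometrically with $\R^m$ so that the tangent plane is $L$. A diagonal argument gives $r_j\to0$ and $i_j\to\infty$ such that $u_{\epsilon_{i_j}}(\exp_x(r_j\,\cdot))$ is flat of density $\theta_\nu(x)$. Now apply Theorem \ref{flat}.
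\end{proof}

\section{Smallness of energy in annular regions}\label{s:small}
It remains to prove Theorem \ref{annular}. We treat the three terms of \eqref{split} in turn.

\subsection{Tangential energy}
\begin{lem}\label{tangential}
$\displaystyle\int_\cA Ke_i\le C\theta+o(1)$ and $\displaystyle\int_\cA Kt_i=o(1)$.
\end{lem}
\begin{proof}
By (c2), it suffices to show that $\cA\subset\cW_i$ when $R$, and then $i$, is large. Let $x\in\cA$. We have $|x|\ge\lambda_i^1$ and $B_{3|x|}(x)\supset D_{|x|}(0)$. So \eqref{first} and \eqref{mono} give
$$\mu_i(B_{3|x|}(x))\ge\tfrac14\varepsilon_0\omega_k|x|^k>4^{-m}\varepsilon_0\omega_k(3|x|)^k,$$
and $\fr_i(x)\le3|x|$. On the other hand, $B_{s/2}(x)\subset\cA(i,R/2,\tau/3)$. By Lemma \ref{pointwise}, $e_i\le o(1)|x|^{-2}$ on this ball, uniformly in $x$. Hence $\mu_i(B_r(x))\le o(1)r^k$ for all $r\le s/2$, and $\fr_i(x)\ge s/2$.
\end{proof}

\subsection{Angular energy}
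\begin{prop}\label{angular}
$\displaystyle\int_\cA Q\,s^{-2}|\p_\alpha u_i|^2\le C\theta\sqrt\tau+o(1)$.
\end{prop}
\begin{proof}
Let $\cA'=\cA(i,R/2,\tau/2)$. Lemmas \ref{pointwise} and \ref{tangential} apply to $\cA'$ as well. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ which is $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and set
$$\psi(x)=\zeta\Big(\frac{s}{\tau|x|}\Big)\sum_{l=1}^p\zeta\Big(\frac{|x|}{R\lambda_i^l}\Big)\zeta\Big(\frac{\lambda_i^{l+1}}{R|x|}\Big),\qquad\phi=Q\psi^2.$$
The summands have disjoint supports. The function $\psi$ is independent of $\alpha$, equals $1$ on $\cA$ and is supported in $\cA'$. It satisfies $s|\nabla\psi|+s^2|\nabla^2\psi|\le C$, with $C$ independent of $\tau$. Direct calculation gives $s|\nabla Q|\le CQ$ and
$$\Delta Q=\frac{Q}{s^2}-(k+1)\frac{Q}{|x|^2}\le\frac Q{s^2}$$
away from $L$. Therefore
\begin{equation}\label{phi}
s|\nabla\phi|\le CQ\psi,\qquad s^2\Delta\phi\le\phi+CQ\,\mathbf 1_{\cA'\setminus\cA}.
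\end{equation}

Let $v=\p_\alpha u_i$, so that $|v|\le s|\nabla u_i|$. The vector field $\p_\alpha=z_1\p_{z_2}-z_2\p_{z_1}$ commutes with $\Delta$. With $\mathcal D=\Delta-\Delta_{g_i}$, differentiating \eqref{eq} gives
$$\Delta v=\epsilon_i^{-2}\nabla^2F(u_i)v+\mathcal Dv+[\p_\alpha,\mathcal D]u_i.$$
The operators $\mathcal D$ and $[\p_\alpha,\mathcal D]$ have order at most two and no zeroth order term, and their coefficients tend to zero in $C^1(B_1)$. So on $B_1$ the last two terms can be written as $\dv U+W$, with $|U|+|W|\le o(1)(|\nabla v|+|\nabla u_i|)$. Multiplying by $\phi v$ and integrating by parts, we obtain
\begin{equation}\label{test}
\int\phi|\nabla v|^2=\frac12\int|v|^2\Delta\phi-\int\phi\,\epsilon_i^{-2}\nabla^2F(u_i)(v,v)+\int\big(\langle U,\nabla(\phi v)\rangle-\langle W,\phi v\rangle\big).
\end{equation}

We estimate the three terms on the right. The function $v$ has mean zero on every circle on which $y$ and $s$ are constant. Wirtinger's inequality on these circles gives
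\begin{equation}\label{wirt}
\int\phi\,s^{-2}|v|^2\le\int\phi|\nabla v|^2.
\end{equation}
By \eqref{phi}, the first term is therefore at most
$$\frac12\int\phi|\nabla v|^2+C\int_{\cA'\setminus\cA}Qe_i.$$
By \eqref{V}, the second term, with its sign, is at most $C\int_{\cA'}s^2V_i\,Qe_i$. This is $o(1)$ by Lemmas \ref{pointwise} and \ref{tangential}. For the third term, \eqref{phi} gives $|\nabla(\phi v)|+|\phi v|\le CQ\psi(\psi|\nabla v|+|\nabla u_i|)$. So it is at most
$$o(1)\int_{\cA'}Q\big(\psi|\nabla v|+|\nabla u_i|\big)^2\le o(1)\int\phi|\nabla v|^2+o(1).$$
Absorbing the multiples of $\int\phi|\nabla v|^2$ into the left side of \eqref{test} and using \eqref{wirt} again, we find
$$\int_\cA Q\,s^{-2}|v|^2\le C\int_{\cA'\setminus\cA}Qe_i+o(1).$$

On the part of $\cA'\setminus\cA$ where $s<\tau|x|$ we have $Q\le\sqrt\tau K$. By Lemma \ref{tangential}, this part contributes at most $C\theta\sqrt\tau+o(1)$. The rest of $\cA'\setminus\cA$ lies in $2p$ shells of the form $\{r\le|x|\le2r\}$. There $Qe_i\le o(1)|x|^{-m}$ by Lemma \ref{pointwise}, so it contributes $o(1)$.
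\end{proof}

\subsection{Radial energy}
\begin{proof}[Proof of Theorem \ref{annular}]
For $1\le l\le p$, apply \eqref{mono} at the origin with $r_1=R\lambda_i^l/2$ and $r_2=2\lambda_i^{l+1}/R$. For large $i$ these geodesic annuli cover $\cA$. Add the resulting inequalities and the identities \eqref{drop} for $\lambda_i^1,\dots,\lambda_i^p$, with $R/2$ in place of $R$. The density ratios telescope, and $\Theta_i(2/R)=\theta+o(1)$. Hence
\begin{equation}\label{tele}
\theta\ge\sum_{l=1}^p\beta_l+\frac1{\omega_k}\int_\cA d^{-k}|\p_du_i|^2\dif\vol_{g_i}-o(1).
\end{equation}
The exponential maps of $g_i$ at the origin converge to the identity in $C^1_{loc}$. So $d=(1+o(1))|x|$ and $\p_d=x/|x|+o(1)$, uniformly on $B_1\setminus\{0\}$. The inequality $|a+a'|^2\ge\frac34|a|^2-3|a'|^2$ and \eqref{split} give
\begin{align*}
|x\cdot\nabla u_i|^2=|s\,\p_su_i+y\cdot\nabla_yu_i|^2&\ge\tfrac34s^2|\p_su_i|^2-3|x|^2t_i\\
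&\ge\tfrac32s^2e_i-\tfrac34|\p_\alpha u_i|^2-|x|^2\big(4t_i+o(1)e_i\big).
\end{align*}
Since $|x|^{-k}\le\tau^{-1/2}K$ on $\cA$, the integral term in \eqref{tele} is at least
$$\frac32\int_\cA Pe_i-C\int_\cA Q\,s^{-2}|\p_\alpha u_i|^2-C\tau^{-1/2}\int_\cA K\big(t_i+o(1)e_i\big).$$
Lemma \ref{tangential} and Proposition \ref{angular} now give the second count:
\begin{equation}\label{count2}
\theta\ge\sum_{l=1}^p\beta_l+\frac32\int_\cA Pe_i-C\theta\sqrt\tau-o(1).
\end{equation}
Comparing \eqref{count2} with \eqref{count1}, we obtain $\frac12\int_\cA Pe_i\le C\theta\sqrt\tau+o(1)$. This proves Theorem \ref{annular}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
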